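\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{times}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\dist{{\rm dist}}
\def\dd{{\rm d}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\u{\boldsymbol{u}}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\RP{{\mathcal R}^\perp}
\def\TT{{\mathbb T}^2}
\def\HH{{\rm H}}
\def\de{\partial}
\def\tD{\widetilde\Delta}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
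\numberwithin{equation}{section}

\title[Critical SQG with forces of order $-1$]{Finite dimensional attractors for critical SQG with forces of order $-1$: the sharp Besov range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B41}
\keywords{Surface quasi-geostrophic equation, rough forcing, nonlinear maximum principle, global attractor, fractal dimension.}

\begin{document}

\begin{abstract}
Constantin, Coti Zelati and Vicol proved that the critical SQG equation has a finite dimensional global attractor in $H^1(\TT)$ when the force belongs to $L^\infty\cap H^1$. We prove global well-posedness, uniform attraction and finite dimensionality in a scale-invariant norm for forces of any size in the critical space $B^{-1}_{\infty,1}$. This covers every H\"older exponent larger than $-1$. For bounded forces the dimension is at most exponential in $\|f\|_{L^\infty}/\kappa^2$. The range is sharp: each Besov space not contained in $B^{-1}_{\infty,1}$ contains a force with a compact invariant set of infinite fractal dimension in the scale-invariant norms.
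\end{abstract}

\maketitle

\section{Introduction}
The forced critical surface quasi-geostrophic equation on $\TT=\R^2/\ZZ^2$ is
\begin{equation}\tag{SQG}\label{eq:SQG}
\begin{cases}
\de_t\theta+\u\cdot\nabla\theta+\kappa\Lambda\theta=f,\\
\u=\RP\theta=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0.
\end{cases}
\end{equation}
Here $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\de_2,\de_1)$, and $f$ does not depend on time. Data, forces and solutions have zero mean.

We use two scale-invariant spaces for $\theta$. The first is the closure $X$ of the smooth functions in $B^0_{\infty,\infty}(\TT)$, which contains $H^1$ and all continuous functions. The second is $Y=B^0_{\infty,1}(\TT)$, whose norm controls the uniform norms of $\theta$ and $\u$. We write $\dist_E$ for the Hausdorff semi-distance and $\dim_E$ for the fractal (upper box-counting) dimension in the norm of a space $E$. Our main result is the following.

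\begin{theorem}\label{thm:main}
Let $f\in B^{-1}_{\infty,1}(\TT)$. For each $\theta_0\in X$, \eqref{eq:SQG} has a unique solution in $C([0,\infty);X)$. The solutions define a continuous semigroup $S(t)$ on $X$, which has a global attractor $\AA$ such that:
\begin{enumerate}
\item[(i)] $\AA$ is compact in $Y$ and $S(t)\AA=\AA$ for $t\geq0$. It contains every bounded invariant set and is contained in every closed attracting set.
\item[(ii)] $\dist_Y(S(t)B,\AA)\to0$ as $t\to\infty$, for every $B\subset X$ that is bounded in $H^{-1/2}$. This includes the bounded subsets of $X$ and of $H^1$.
\item[(iii)] With absolute constants $C,\eta>0$,
\begin{equation}\label{eq:K}
\dim_Y\AA\leq\e^{CK},\qquad K=1+\kappa^{-2}\inf\big\{\|f^\flat\|_{L^\infty}:\ \|f-f^\flat\|_{B^{-1}_{\infty,1}}\leq\eta\kappa^2\big\}<\infty.
\end{equation}
\item[(iv)] Let $E=B^\sigma_{p,q}$ with $1\leq p\leq\infty$, $1\leq q<\infty$ and $\sigma\geq2/p$. If $f$ also belongs to $B^{\sigma-1}_{p,q}$, then $S(t)$ is a continuous semigroup on $E$, and {\rm(i)--(iii)} hold with $E$ in place of $Y$.
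\end{enumerate}
\end{theorem}

The space $B^{-1}_{\infty,1}$ contains $L^p$ for $p>2$, $H^s$ for $s>0$, and the H\"older spaces $C^s=B^s_{\infty,\infty}$ for $s>-1$. It also contains the signed measures that give total mass $O(r^d)$ to balls of radius $r$, for some $d>1$. Our second result shows that the hypothesis cannot be weakened within the Besov scale. We call a set \emph{invariant} if it is a union of trajectories of solutions defined for all $t\in\R$.

\begin{theorem}\label{thm:sharp}
There are a force $f\in\bigcap_{q>1}B^1_{1,q}$ and an invariant set $\KK$ of \eqref{eq:SQG} such that $\KK$ is compact in $B^2_{1,q}$ for all $q>1$ and $\dim_X\KK=\infty$.
\end{theorem}

The inclusion $B^s_{p,q}\subset B^{-1}_{\infty,1}$ holds when $s>2/p-1$, and when $s=2/p-1$ and $q=1$. For all other $s\in\R$ and $p,q\in[1,\infty]$, the space $B^s_{p,q}$ contains the force of Theorem~\ref{thm:sharp}. Moreover $B^2_{1,q}\subset B^{2/p}_{p,q}\subset X$ for $q<\infty$, and a global attractor contains every bounded invariant set. The two theorems therefore give a classification.

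\begin{corollary}\label{cor:iff}
Let $E=B^\sigma_{p,q}$ with $1\leq p\leq\infty$, $1\leq q<\infty$ and $\sigma\geq2/p$. Then \eqref{eq:SQG} has a global attractor in $E$ with $\dim_E\AA<\infty$ for every $f\in B^{\sigma-1}_{p,q}$ if and only if $\sigma>2/p$ or $q=1$.
\end{corollary}

Global regularity for the unforced equation was proved in \cite{KNV,CaV}; see \cite{AH,WZ} for data in critical Besov spaces and \cite{FPV} for smooth forces. For $f\in L^\infty\cap H^1$, Constantin, Tarfulea and Vicol \cite{CTV} constructed a finite dimensional attractor in $H^{3/2}$. Constantin, Coti Zelati and Vicol \cite[Theorem 1.1]{CCV} proved that it attracts the bounded subsets of $H^1$, and their theorem is the starting point of this paper. Cheskidov and Dai \cite{CD} obtained an attractor in $L^2$ for vanishing viscosity solutions when $f\in L^p$, $p>2$. Coti Zelati and Kalita \cite{CK} showed that it is bounded in $H^1$ when $f\in L^\infty\cap H^{1/2}$, and asked how far the assumption on $f$ can be relaxed. Bounded domains and other active scalars are treated in \cite{AL,FS}.

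Taking $E=H^1$ and $E=H^2$ in Theorem~\ref{thm:main} recovers \cite[Theorem 1.1]{CCV} without the assumption $f\in L^\infty$, and gives compactness and attraction in $H^2$. For bounded forces, \eqref{eq:K} is a single exponential in $\|f\|_{L^\infty}/\kappa^2$ and involves no derivative of $f$. By comparison, the radius of the compact absorbing ball in \cite{CCV} is at least doubly exponential in this quantity.

The main difficulty is that a force in $B^{-1}_{\infty,1}$ need not belong to $H^{-1/2}$. The $L^2$ energy inequality, the De Giorgi iteration and the usual maximum principle are then unavailable. Subtracting $\Lambda^{-1}f/\kappa$ from $\theta$ does not help, because $\u\cdot\nabla\Lambda^{-1}f$ is as rough as $f$. The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item We build a corrector $g$ that carries the rough part of $f$ and stays small in $Y$, however large the velocity is. The remainder $w=\theta-g$ solves an equation with a bounded force, up to a small multiple of a first order maximal function $\MM w$ (Theorem~\ref{thm:corr}).
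\item At a point where $w$ touches a barrier, $\Lambda w$ controls $\MM w$. A constant barrier bounds $w$, and a logarithmic barrier makes its high frequencies small (Theorem~\ref{thm:small}).
\item Dyadic estimates turn this smallness into a compact absorbing set and a squeezing property (Section~\ref{sec:attr}).
\end{enumerate}
The first step is in the spirit of decompositions used for singular stochastic equations \cite{DPD,GH}. The second builds on the moduli of continuity of \cite{KNV,Kis,DKSV}, and on the nonlinear lower bounds and the small shocks property of \cite{CV}.

Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. It concerns scale-invariant norms: the set $\KK$ has finite dimension in a weaker norm (Remark~\ref{rem:weak}). For abstract parabolic equations, such dependence on the norm was found in \cite{EKZ}. We do not decide whether \eqref{eq:SQG} is globally well-posed for every $f$ with $\Lambda^{-1}f\in X$, or whether the exponential in \eqref{eq:K} can be replaced by a power.

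\section{Solutions and their dyadic blocks}\label{sec:blocks}
Replacing $\theta(x,t)$ by $\kappa^{-1}\theta(x,t/\kappa)$ and $f$ by $\kappa^{-2}f$, we assume from now on that $\kappa=1$. Constants $c,C$ are absolute unless we say otherwise, and $\|\cdot\|_p$ is the norm of $L^p(\TT)$.

Fix a smooth, radial, nonincreasing function $\chi$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$ and
\[
\Delta_j=\varphi(2^{-j}D),\qquad\tD_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1},\qquad a_j=\Delta_ja,\qquad a_{\leq j}=\sum_{k\leq j}a_k.
\]
A distribution of zero mean is the sum of its blocks $a_j$, $j\geq0$, and $\|a\|_{B^s_{p,q}}$ is the $\ell^q$ norm of $2^{sj}\|a_j\|_p$. Thus $a\in X$ if and only if $\|a_j\|_\infty\to0$. The symbol $\theta_0$ always means the initial datum. We set $Z=B^{-1/4}_{\infty,\infty}$ and
\begin{gather*}
m_j(a)=\sum_k2^{-|j-k|/2}\|a_k\|_\infty,\qquad n_{j,p}(a)=\sum_{k\geq j-3}2^{-|j-k|/2}\|a_k\|_p,\\
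s_j(a)=\sum_k\min\{1,2^{(j-k)/2}\}\|a_k\|_\infty.
\end{gather*}
These satisfy
\begin{equation}\label{eq:mns}
n_{j,\infty}(a)\leq m_j(a)\leq s_j(a)\leq\min\{\|a\|_Y,\,C2^{j/4}\|a\|_Z\},\qquad m_j(a)\leq6\|a\|_X.
\end{equation}
If $v$ is divergence free and $P$ is the convolution with a Schwartz function $\phi$, then
\begin{equation}\label{eq:comm}
[v\cdot\nabla,P]b(x)=\int_{\R^2}\nabla\phi(y)\cdot\big(v(x)-v(x-y)\big)b(x-y)\,\dd y.
\end{equation}

\subsection{The equation for one block}
Let $\NN(a,b)=\RP a\cdot\nabla b+\RP b\cdot\nabla a$ and
\[
\CC_j(a,b)=\Delta_j\NN(a,b)-\RP a_{\leq j-4}\cdot\nabla b_j-\RP b_{\leq j-4}\cdot\nabla a_j.
\]
The next estimate uses the cancellation in the nonlinearity known from \cite{Res,Mar}.

\begin{lemma}\label{lem:comm}
For $1\leq p\leq\infty$ we have
$\|\CC_j(a,b)\|_p\leq C2^j\big[m_j(a)n_{j,p}(b)+m_j(b)n_{j,p}(a)\big]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
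Expand $a=\sum a_k$ and $b=\sum b_l$. By symmetry it suffices to consider the pairs $k\leq l$. If $k\leq j-4$, the pair contributes
\[
[\Delta_j,\RP a_k\cdot\nabla]b_l+\Delta_j(\RP b_l\cdot\nabla a_k).
\]
This vanishes unless $|l-j|\leq2$, and by \eqref{eq:comm} its norm is at most $C2^k\|a_k\|_\infty\|b_l\|_p$.

If $k\geq j-3$, the pair contributes $\Delta_j\NN(a_k,b_l)$. For $l\leq j+4$, Bernstein's inequality bounds this by $C2^j\|a_k\|_\infty\|b_l\|_p$. For $l\geq j+5$ it vanishes unless $k\geq l-2$. The symbol of $\NN$ is
\[
\xi^\perp\cdot\zeta\Big(\frac1{|\zeta|}-\frac1{|\xi|}\Big)=\frac{\big(\xi^\perp\cdot(\xi+\zeta)\big)\big((\xi-\zeta)\cdot(\xi+\zeta)\big)}{|\xi||\zeta|(|\xi|+|\zeta|)}.
\]
So $\NN$ is a sum of second derivatives of bilinear multipliers whose symbols are smooth for $\xi,\zeta\neq0$ and homogeneous of degree $-1$. After a smooth cutoff to $|\xi|,|\zeta|\sim2^l$, their kernels have $L^1(\R^4)$ norm $C2^{-l}$. This gives the bound $C2^{2j-l}\|a_k\|_\infty\|b_l\|_p$. Summing over all pairs proves the lemma.
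\end{proof}

In particular $\|\Delta_j\NN(a,b)\|_\infty\leq C(1+j)2^j\|a\|_X\|b\|_X$. Hence $\NN$ extends continuously to $X\times X$, with values in distributions. If $\theta\in X\cap L^2$, then $\frac12\NN(\theta,\theta)=\nabla\cdot(\u\theta)$.

\begin{definition}
Let $\Lambda^{-1}f\in X$. A \emph{solution} on an interval $I$ is a function $\theta\in C(I;X)$ with $\de_t\theta+\frac12\NN(\theta,\theta)+\Lambda\theta=f$ in the sense of distributions. For $J\geq3$, we say that it \emph{satisfies $\HH(M,J,\eps)$} on $I$ if
\[
\|\theta(t)\|_X\leq M\quad\text{and}\quad m_j(\theta(t))\leq\eps\qquad\text{for all }t\in I,\ j\geq J.
\]
\end{definition}

The blocks of a solution are trigonometric polynomials of class $C^1$ in time, and
\begin{equation}\label{eq:block}
(\de_t+\u_{\leq j-4}\cdot\nabla+\Lambda)\theta_j=f_j-\tfrac12\CC_j(\theta,\theta).
\end{equation}
We need a form of the frequency localized maximum principle of \cite{WZ,Li} that applies to functions with arbitrary spectrum.

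\begin{lemma}\label{lem:damp}
There is $c_0>0$ such that the operators $\Lambda_j=\Lambda+c_02^j\chi(2^{4-j}D)$ have the following property. If $v$ is smooth in $x$ and divergence free, and $(\de_t+v\cdot\nabla+\Lambda_j)a=F$ classically, then for $1\leq p\leq\infty$ and $t'\leq t$,
\[
\|a(t)\|_p\leq\e^{-c_02^j(t-t')}\|a(t')\|_p+\int_{t'}^t\e^{-c_02^j(t-s)}\|F(s)\|_p\,\dd s.
\]
Moreover $\Lambda_j=\Lambda$ on the frequencies $|\xi|\geq2^{j-3}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:damp}]
The kernel $\phi_j$ of $\chi(2^{4-j}D)$ has integral $1$, and $2^j|\phi_j(z)|\leq C|z|^{-3}$. Hence
\[
\Lambda_ja(x)=c_02^ja(x)+{\rm P.V.}\int_{\R^2}\big(a(x)-a(x+z)\big)\Big[\frac1{2\pi|z|^3}-c_02^j\phi_j(z)\Big]\dd z,
\]
where the bracket is even, and is positive if $c_0$ is small. The usual $L^p$ estimate gives the claim for $1<p<\infty$, and the endpoints follow by taking limits.
\end{proof}

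Set $\lambda_j=\min\{1,2^j(t-t')\}$. The two lemmas and \eqref{eq:block} give, for an absolute constant $C_*$,
\begin{equation}\label{eq:E}
\|\theta_j(t)\|_p\leq\e^{-c_02^j(t-t')}\|\theta_j(t')\|_p+\frac{\|f_j\|_p}{c_02^j}+C_*\lambda_j\sup_{[t',t]}m_j(\theta)n_{j,p}(\theta).
\end{equation}
Let $\theta'$ be a second solution, with force $f'$. The difference $w=\theta-\theta'$ and the average $\bar\theta=(\theta+\theta')/2$ satisfy $\de_tw+\NN(\bar\theta,w)+\Lambda w=f-f'$. Taking $\RP\bar\theta_{\leq j-4}$ as the drift, we obtain in the same way
\begin{equation}\label{eq:D}
\begin{aligned}
\|w_j(t)\|_p\leq{}&\e^{-c_02^j(t-t')}\|w_j(t')\|_p+\frac{\|f_j-f'_j\|_p}{c_02^j}\\
&+C_*\lambda_j\sup_{[t',t]}\big[m_j(\bar\theta)n_{j,p}(w)+s_j(w)n_{j,p}(\bar\theta)\big].
\end{aligned}
\end{equation}
For $p=\infty$ the last bracket is at most $2m_j(\bar\theta)s_j(w)$.

\subsection{Consequences of small high frequencies}

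\begin{lemma}\label{lem:rec}
There are numbers $\eps_\sigma>0$, nonincreasing in $\sigma\geq0$, with the following property. Let $J\geq3$ and let $I$ be an interval with least element $t_*$. Suppose that $\|a_j(t)\|_p\leq M$ for all $j$ and $t\in I$, and that for $j\geq J$ and $t'\leq t$ in $I$,
\[
\|a_j(t)\|_p\leq\e^{-c_02^j(t-t')}\|a_j(t')\|_p+b_j+C_*\eps_\sigma\sup_{[t',t]}n_{j,p}(a).
\]
Then for all $j$, all $\tau\geq0$ and all $t\in I$ with $t\geq t_*+\tau$,
\begin{equation}\label{eq:rec}
2^{\sigma j}\|a_j(t)\|_p\leq C\sum_{k\geq J}2^{-|j-k|/4}2^{\sigma k}(b_k+\iota_k)+C2^{\sigma J}M\min\{1,2^{J-j}\}.
\end{equation}
Here $\iota_k=\|a_k(t_*)\|_p$ if $\tau=0$, and $\iota_k=M\exp(-c\tau2^{k/2})$ if $\tau>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Only $j\geq J$ needs proof. Put $t_j=t_*+\tau(1-2^{-j/2})$ and
\[
N_j=\sum_{k\geq j}2^{(j-k)/4}\sup_{t\in I,\,t\geq t_j}\|a_k(t)\|_p\leq CM.
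\]
Apply the hypothesis to each block $k\geq j$, with $t'=t_{j-3}$. Since $c_02^k(t_j-t_{j-3})\geq c\tau2^{k/2}$, summation gives
\[
N_j\leq\sum_{k\geq j}2^{(j-k)/4}(b_k+\iota_k)+C\eps_\sigma N_{j-3}.
\]
Choose $\eps_\sigma$ with $C\eps_\sigma\leq2^{-3\sigma-3}$, and iterate until the index drops below $J$. The result is
\[
2^{\sigma j}N_j\leq\sum_{J\leq i\leq j}2^{i-j}\sum_{k\geq i}2^{(i-k)/4}2^{\sigma k}(b_k+\iota_k)+C2^{J-j}2^{\sigma J}M,
\]
which implies \eqref{eq:rec}.
\end{proof}

By \eqref{eq:E}, the lemma applies with $b_j=c_0^{-1}2^{-j}\|f_j\|_p$ to any solution satisfying $\HH(M,J,\eps_\sigma)$. If a solution satisfies $\HH(M,J,\eps_0)$ on all of $\R$, letting $\tau\to\infty$ gives
\begin{equation}\label{eq:env}
\sup_{t\in\R}\|\theta_j(t)\|_\infty\leq C\sum_{k\geq J}2^{-|j-k|/4}2^{-k}\|f_k\|_\infty+CM\min\{1,2^{J-j}\}.
\end{equation}

\begin{lemma}\label{lem:stab}
After decreasing the numbers $\eps_\sigma$ by an absolute factor, the following hold.
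\begin{enumerate}
\item[(a)] Two solutions satisfying $\HH(M,J,\eps_0)$ on $[0,T]$ obey
\[
\sup_{[0,T]}\|\theta-\theta'\|_Z\leq C(M,J,T)\big(\|\theta(0)-\theta'(0)\|_Z+\|\Lambda^{-1}(f-f')\|_Z\big).
\]
In particular, every solution is determined by its datum and force.
\item[(b)] Let $\theta^n$ be solutions with forces $f^n$, all satisfying $\HH(M,J,\eps_0)$ on $[0,\infty)$. If $\theta^n(0)$ and $\Lambda^{-1}f^n$ converge in $X$, then $\theta^n$ converges to a solution in $C([0,T];X)$ for every $T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $W=\sup\|w\|_Z$ over an interval $[t',t'+T_1]$. By \eqref{eq:D} and \eqref{eq:mns},
\[
W\leq\|w(t')\|_Z+C\|\Lambda^{-1}(f-f')\|_Z+C(\eps_0+2^JT_1M)W.
\]
The last term is absorbed if $\eps_0$ and $T_1$ are small, and iteration gives the estimate in (a). Uniqueness follows because on a compact interval every solution has compact range in $X$, and so satisfies some $\HH(M,J,\eps_0)$.

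In (b), the sequence is Cauchy in $C([0,T];Z)$ by (a). Lemma~\ref{lem:rec} with $\sigma=\tau=0$ gives $\sup_{n,t}\|\theta^n_j(t)\|_\infty\to0$ as $j\to\infty$. Hence the sequence is Cauchy in $C([0,T];X)$, and we can pass to the limit in the equation.
\end{proof}

For short times we use a frequency envelope, as in \cite{Tao}.

\begin{lemma}\label{lem:short}
There is $c_1>0$ with the following property. Let $\theta$ be a smooth solution on $[0,T]$, and set
\[
e_j=\sup_k2^{-|j-k|/4}\big(\|\Delta_k\theta_0\|_\infty+c_0^{-1}2^{-k}\|f_k\|_\infty\big).
\]
If $\min\{1,2^jT\}e_j\leq c_1$ for all $j$, then $m_j(\theta)\leq Ce_j$ on $[0,T]$ for all $j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
We have $e_k\leq2^{|j-k|/4}e_j$, and we may assume $e_j>0$. The function $\sup_j\|\theta_j(t)\|_\infty/e_j$ is continuous by smoothness, and it is at most $1$ at $t=0$. As long as it is at most $2$, we have $m_j(\theta)\leq Ce_j$. Then \eqref{eq:E} bounds it by $1+Cc_1\leq3/2$.
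\end{proof}

We quote one result on global regularity: \emph{smooth data and smooth forces give global smooth solutions of \eqref{eq:SQG}} \cite{FPV,CTV}. The next two sections prove a priori estimates for these solutions.

\section{A corrector yields an equation with a bounded force}\label{sec:corr}
Using Peetre's maximal function, define
\[
a_k^*(x)=\sup_{y\in\R^2}\frac{|a_k(x+y)|}{(1+2^k|y|)^4},\qquad\MM a(x)=\sum_{k\geq0}2^ka_k^*(x).
\]

\begin{theorem}\label{thm:corr}
Let $\theta$ be a smooth solution on $[0,T]$ with force $f^\flat+f^\sharp$, where both parts are smooth and $\|f^\sharp\|_{B^{-1}_{\infty,1}}\leq\eta$. If $\eta$ is less than an absolute constant, then $\theta=w+g$, where $g\in C([0,T];C^2)\cap C^1([0,T];C^0)$ has zero mean, $\|g(t)\|_Y\leq C\eta$, and
\begin{equation}\label{eq:w}
|\de_tw+\u\cdot\nabla w+\Lambda w|\leq\|f^\flat\|_\infty+C\eta\,\MM w\qquad\text{on }\TT\times[0,T].
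\end{equation}
The constant $C$ does not depend on $\theta$, $T$ or $\eta$.
\end{theorem}

We first record two properties of $\MM$. If $v=a_k$ or $v=\RP a_k$, then $v$ is the convolution of $a_k$ with a Schwartz kernel at scale $2^{-k}$. Therefore
\begin{equation}\label{eq:P1}
|v(x+y)|+2^{-k}|\nabla v(x+y)|\leq C(1+2^k|y|)^4a_k^*(x).
\end{equation}
Using the bound on $\nabla v$ when $2^k|x-y|\leq1$, and the bound on $v$ otherwise, we get
\begin{equation}\label{eq:P2}
|a(x)-a(y)|+|\RP a(x)-\RP a(y)|\leq C|x-y|\big(\MM a(x)+\MM a(y)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Consider sequences $\gamma=(\gamma^j)_{j\geq0}$ of continuous functions on $\TT\times[0,T]$, with the norm
\[
\|\gamma\|=\sum_jz_j,\qquad z_j=\sup_{x,t}|\gamma^j|.
\]
The functions $\gamma^j$ are not localized in frequency. Put $g=\sum_j\tD_j\gamma^j$, so that $\|g_k\|_\infty\leq C\sum_{|j-k|\leq2}z_j$. Define
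\begin{equation}\label{eq:B}
\BB(a,\gamma)=\RP a\cdot\nabla g-\sum_j\tD_j\big(\RP a_{\leq j}\cdot\nabla\gamma^j\big),
\end{equation}
with the products understood in divergence form. We look for a solution of the system
\begin{equation}\label{eq:gamma}
(\de_t+\u_{\leq j}\cdot\nabla+\Lambda_j)\gamma^j=\Delta_j\big(f^\sharp-\BB(g,\gamma)\big),\qquad\gamma^j(0)=0,
\end{equation}
in which $\u=\RP\theta$ is the given smooth velocity.

\emph{Step 1: the quadratic term.} The definition of $\CC_i$ gives
\[
\Delta_i\BB(g,\gamma)=\tfrac12\CC_i(g,g)+\sum_{|j-i|\leq2}\Big([\RP g_{\leq j}\cdot\nabla,\Delta_i\tD_j]\gamma^j-\RP(g_{\leq j}-g_{\leq i-4})\cdot\nabla\Delta_i\tD_j\gamma^j\Big).
\]
By Lemma~\ref{lem:comm}, \eqref{eq:comm} and Bernstein's inequality,
\begin{equation}\label{eq:tame}
2^{-i}\|\Delta_i\BB(g,\gamma)\|_\infty\leq C\|\gamma\|\sum_{j\geq i-5}2^{(i-j)/2}z_j.
\end{equation}
Each of these estimates is bilinear. So for two sequences $\gamma,\gamma'$ we also have
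\[
\sum_i2^{-i}\sup_t\|\Delta_i\BB(g,\gamma)-\Delta_i\BB(g',\gamma')\|_\infty\leq C(\|\gamma\|+\|\gamma'\|)\|\gamma-\gamma'\|.
\]

\emph{Step 2: solving the system.} Given $\gamma$ on the right side of \eqref{eq:gamma}, let $\hat\gamma$ solve the resulting linear equations. Their drifts and right sides are trigonometric polynomials that are continuous in time, so the solutions are classical. By Lemma~\ref{lem:damp},
\[
\hat z_j\leq c_0^{-1}2^{-j}\sup_t\|\Delta_j(f^\sharp-\BB(g,\gamma))\|_\infty.
\]
This bound does not involve $\u$. By Step 1, for small $\eta$ the map $\gamma\mapsto\hat\gamma$ is a contraction of the ball $\|\gamma\|\leq2\eta/c_0$. Its fixed point solves \eqref{eq:gamma}, and $\|g(t)\|_Y\leq C\eta$.

On this ball, \eqref{eq:tame} also gives
\[
\sum_j2^{3j}\hat z_j\leq C\|f^\sharp\|_{B^2_{\infty,1}}+C\eta\sum_j2^{3j}z_j.
\]
Hence the Picard iterates starting from $0$ are bounded in this weighted norm, and so is their limit. It follows that $g\in C([0,T];C^2)$, and that the series in the next step converge uniformly.

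\emph{Step 3: the remainder.} Apply $\tD_j$ to \eqref{eq:gamma} and sum over $j$. Since $\tD_j\Lambda_j=\Lambda\tD_j$ and $\tD_j\Delta_j=\Delta_j$, we find that $\de_tg$ is continuous and
\[
(\de_t+\u\cdot\nabla+\Lambda)g=f^\sharp-\BB(g,\gamma)+\BB(\theta,\gamma).
\]
The expression \eqref{eq:B} is linear in $a$. Therefore $w=\theta-g$ solves
\[
(\de_t+\u\cdot\nabla+\Lambda)w=f^\flat-\BB(w,\gamma).
\]
Now write
\[
\BB(w,\gamma)=\sum_{k\leq j}[\RP w_k\cdot\nabla,\tD_j]\gamma^j+\sum_{k>j}\RP w_k\cdot\nabla\tD_j\gamma^j.
\]
For $k\leq j$, \eqref{eq:P1} gives $|\RP w_k(x)-\RP w_k(x-y)|\leq C2^k|y|(1+2^j|y|)^4w_k^*(x)$. By \eqref{eq:comm}, the commutator is then at most $C2^kw_k^*(x)z_j$ at the point $x$. For $k>j$, the term is at most $C2^jw_k^*(x)z_j$. Summing, we obtain $|\BB(w,\gamma)|\leq C\|\gamma\|\MM w$, which proves \eqref{eq:w}.
\end{proof}

\section{Nonlinear lower bounds yield small high frequencies}\label{sec:small}
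The following is the main a priori estimate.

\begin{theorem}\label{thm:small}
Let $K\geq1$, and let $\eta$ be less than a suitable absolute constant. Let $\theta$ be a global smooth solution with force $f=f^\flat+f^\sharp$, where both parts are smooth and
\[
\|f^\flat\|_\infty\leq K,\qquad\|f^\sharp\|_{B^{-1}_{\infty,1}}\leq\eta,\qquad\|\theta_0\|_{H^{-1/2}}\leq R.
\]
Then
\begin{equation}\label{eq:ham}
\|\theta(t)\|_{H^{-1/2}}\leq R\e^{-t/2}+C_0K,\qquad t\geq0.
\end{equation}
For each $\tau\in(0,1]$, $\theta$ satisfies $\HH(M,M,\eps_0)$ on $[2\tau,\infty)$, with $M=\lceil C(R+K)\tau^{-3/2}\rceil$.
\end{theorem}

The proof rests on a lower bound for $\Lambda$ at a point of one-sided contact.

\begin{lemma}\label{lem:touch}
Let $a\in C^2(\TT)$, $A\geq0$ and $\ell>0$. Suppose that $|\nabla a(x)|\leq A/\ell$, and that for all $z\in\R^2$,
\[
\phi(z):=a(x+z)-a(x)-z\cdot\nabla a(x)\,{\bf1}_{|z|\leq\ell}\leq A\min\big\{(|z|/\ell)^2,(|z|/\ell)^{1/2}\big\}.
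\]
Then $\Lambda a(x)\geq c\,\MM a(x)-CA/\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:touch}]
The hypothesis gives $\int\phi_+|z|^{-3}\dd z\leq CA/\ell$. Hence
\begin{equation}\label{eq:touch}
\Lambda a(x)=-\frac1{2\pi}\int_{\R^2}\frac{\phi(z)}{|z|^3}\dd z\geq\frac1{2\pi}\int_{\R^2}\frac{|\phi(z)|}{|z|^3}\dd z-\frac{CA}\ell.
\end{equation}
The kernel of $\Delta_k$ annihilates affine functions. Its value at $y-z$ is bounded by $C2^{2k}(1+2^k|y|)^4(1+2^k|z|)^{-4}$. So for every vector $P$,
\[
2^ka_k^*(x)\leq C\int_{\R^2}\frac{2^{3k}}{(1+2^k|z|)^4}\,|a(x+z)-a(x)-P\cdot z|\,\dd z.
\]
Take $P=\nabla a(x)$ if $2^k\ell\geq1$, and $P=0$ otherwise. Replacing the last factor by $|\phi(z)|$ costs at most $C|\nabla a(x)|(2^k\ell)^{-1}$ in the first case, and $C|\nabla a(x)|(2^k\ell)^3$ in the second. Since $\sum_k2^{3k}(1+2^k|z|)^{-4}\leq C|z|^{-3}$, we conclude that
\[
\MM a(x)\leq C\int_{\R^2}\frac{|\phi(z)|}{|z|^3}\dd z+\frac{CA}\ell.
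\]
Together with \eqref{eq:touch}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The nonlinear term is orthogonal to $\Lambda^{-1}\theta$, so
\[
\frac{\dd}{\dd t}\|\theta\|^2_{H^{-1/2}}+\|\theta\|_2^2\leq\|f\|^2_{H^{-1}}\leq CK^2.
\]
This gives \eqref{eq:ham}. Fix any $T>2\tau$, and let $\theta=w+g$ be the decomposition of Theorem~\ref{thm:corr}. Then $\|w(t)\|_{H^{-1/2}}\leq R_1:=C(R+K)$.

We will twice differentiate a maximum over a compact set. Such a maximum is Lipschitz in time. At almost every time, its derivative equals the time derivative of the function at any maximizing point.

\emph{Step 1: a bound for $w$.} Let $\mu(t)=\|w(t)\|_\infty$, attained at $x$. We have $\mu\leq\MM w(x)$. By Bernstein's inequality we also have
\[
\mu\leq C2^{3k/2}R_1+2^{-k}\MM w(x),\qquad k\geq0.
\]
Optimizing in $k$, and using the first bound when $\mu\leq CR_1$, we obtain $\MM w(x)\geq cR_1^{-2/3}\mu^{5/3}$. Lemma~\ref{lem:touch} applies with $A=0$ to $w$ or to $-w$. For small $\eta$, \eqref{eq:w} therefore gives
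\[
\mu'\leq K-cR_1^{-2/3}\mu^{5/3}.
\]
Comparison yields $\mu(t)\leq CR_1(1+t^{-3/2})$. Thus $\|w(t)\|_\infty\leq M_1:=CR_1\tau^{-3/2}$ on $[\tau,T]$.

\emph{Step 2: a logarithmic barrier.} Let $\delta\in(0,1)$ be a small absolute constant, and set
\[
\rho=\frac{\delta}{2K+2M_1/\tau},\qquad r=\rho\,\e^{-M_1/\delta},\qquad\omega(h)=\delta\log\Big(1+\frac{|h|^2}{r^2}\Big).
\]
For $t\in[\tau,T]$, define
\[
\psi(t)=\max_{x,y\in\R^2}\big[w(x,t)-w(y,t)-\omega(x-y)\big]\in[0,2M_1].
\]
Suppose that $\psi(t)>0$. Let $(x,y)$ be a maximizer, and put $h=x-y$ and $\ell=(r^2+|h|^2)^{1/2}$. Since $\omega(h)\leq2M_1$, we have $0<|h|\leq\rho$. Moreover
\[
\nabla w(x)=\nabla w(y)=\nabla\omega(h)=2\delta h/\ell^2,
\]
and
\[
w(x+z)-w(x)\leq\omega(h+z)-\omega(h)=\delta\log\Big(1+\frac{2h\cdot z+|z|^2}{\ell^2}\Big).
\]
The right side is at most $z\cdot\nabla\omega(h)+\delta|z|^2/\ell^2$. It is also at most $2\delta\log(1+|z|/\ell)\leq2\delta(|z|/\ell)^{1/2}$. So Lemma~\ref{lem:touch} applies with $A=2\delta$ to $w$ at $x$, and in the same way to $-w$ at $y$. With $Q=\MM w(x)+\MM w(y)$, we get
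\[
\Lambda w(x)-\Lambda w(y)\geq cQ-C\delta/|h|.
\]
By \eqref{eq:P2} and the bound $\|\RP g\|_\infty\leq C\eta$, the transport term satisfies
\[
|(\u(x)-\u(y))\cdot\nabla\omega(h)|\leq C\delta Q+C\eta\delta/|h|.
\]
Inserting both estimates in \eqref{eq:w} gives
\[
\psi'\leq-(c-C\delta-C\eta)Q+C\delta/|h|+2K.
\]
We take $\delta$ and $\eta$ so small that the coefficient of $Q$ is at most $-c/2$. Again by \eqref{eq:P2}, $Q\geq c\psi/|h|$. Hence there is an absolute constant $C_1$ such that, at almost every time with $\psi>C_1\delta$,
\[
\psi'\leq-\delta/\rho+2K=-2M_1/\tau.
\]
It follows that $\psi\leq C_1\delta$ on $[2\tau,T]$.

\emph{Step 3: conclusion.} For $t\in[2\tau,T]$ we now have $|w(x)-w(y)|\leq C_1\delta+\omega(x-y)$. Integrating against the kernel of $\Delta_j$ gives $\|w_j\|_\infty\leq C\delta$ whenever $2^jr\geq1$. For such $j$,
\[
m_j(\theta)\leq C(\delta+\eta)+CM_1(2^jr)^{-1/2}.
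\]
Fix $\delta$, and the bound on $\eta$, so that the first term is at most $\eps_0/2$. Since $\log(1/r)\leq CM_1$, the second term is at most $\eps_0/2$ for $j\geq CM_1$. Finally $\|\theta\|_X\leq CM_1$, and $T$ was arbitrary.
\end{proof}

\section{The global attractor}\label{sec:attr}
In this section we prove Theorem~\ref{thm:main}. The number $K$ in \eqref{eq:K} is finite because $f_{\leq n}\to f$ in $B^{-1}_{\infty,1}$. Fix a splitting $f=f^\flat+f^\sharp$ with $\|f^\flat\|_\infty\leq K$ and $\|f^\sharp\|_{B^{-1}_{\infty,1}}\leq\eta$.

Throughout, $E=B^\sigma_{p,q}$ is a space as in (iv) with $f\in B^{\sigma-1}_{p,q}$. The choice $E=Y$ is always allowed.

\subsection{The semigroup}
Let $\Sigma\subset X$ be compact and $\theta_0\in\Sigma$. Regularize $\theta_0$, $f^\flat$ and $f^\sharp$ by $\e^{-\Lambda/n}$. This operator does not increase the $L^p$ norm of a function or of any of its blocks.

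For the corresponding smooth solutions, the numbers $e_j$ of Lemma~\ref{lem:short} are bounded and tend to zero, uniformly in $n$ and $\theta_0\in\Sigma$. So these solutions satisfy a common condition $\HH(M,J,\eps_0)$ on some interval $[0,T_0]$. By Theorem~\ref{thm:small}, they satisfy such a condition on $[0,\infty)$.

Lemma~\ref{lem:stab} now gives existence and uniqueness in $C([0,\infty);X)$. Applied to a convergent sequence of data, it also gives the continuity of $(t,\theta_0)\mapsto S(t)\theta_0$. The conclusions of Theorem~\ref{thm:small} pass to the limit.

By Lemma~\ref{lem:rec} with $\sigma=\tau=0$, $\|\Delta_jS(t)\theta_0\|_\infty\to0$ uniformly in $t\geq0$ and $\theta_0\in\Sigma$. So $\HH(M,J,\eps_\sigma)$ holds with a larger $J$. If $\Sigma$ is compact in $E$, apply the lemma again with $\tau=0$ and the indices of $E$. It shows that the high frequency tails of $S(t)\theta_0$ are uniformly small in $E$. Hence $(t,\theta_0)\mapsto S(t)\theta_0$ is continuous from $[0,\infty)\times E$ to $E$.

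\subsection{A compact absorbing set}
Let
\[
B_0=\{a\in X:\ \|a\|_{H^{-1/2}}\leq(C_0+1)K\}.
\]
By \eqref{eq:ham}, $B_0$ absorbs every subset of $X$ that is bounded in $H^{-1/2}$. The solutions starting in $B_0$ satisfy $\HH(CK,CK,\eps_0)$ for $t\geq2$. By Lemma~\ref{lem:rec} with $\sigma=0$ and $\tau=1$, they satisfy a common condition $\HH(CK,J,\eps_\sigma)$ for $t\geq3$. One more application gives a sequence $(y_j)\in\ell^q$ with
\begin{equation}\label{eq:y}
2^{\sigma j}\|\Delta_jS(4)a\|_p\leq y_j,\qquad a\in B_0.
\end{equation}
The closure $B_1$ of $S(4)B_0$ in $X$ is therefore compact in $E$. It absorbs every set that $B_0$ absorbs.

A continuous semigroup on a Banach space with a compact absorbing set $B_1$ has the global attractor $\AA=\omega(B_1)\subset B_1$. This set is invariant, maximal among bounded invariant sets, and minimal among closed attracting sets \cite[Chapter I]{Tem}. The topologies of $X$ and $E$ agree on $B_1$, so $\AA$ is compact in $E$ and attracts in the norm of $E$. In particular it is also the global attractor of $S(t)$ on $E$. This proves (i), (ii) and their versions in (iv).

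\subsection{The fractal dimension}
We use a squeezing argument of the kind described in \cite{Lad}.

\begin{proposition}\label{prop:dim}
If the absolute constant $\eta$ is small enough, then $\dim_E\AA\leq\dim_Y\AA\leq\e^{CK}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Trajectories in $\AA$ satisfy $\HH(M,J,\eps_0)$ on $\R$ with $M,J\leq CK$. We may increase $J$ so that $K2^{-J}\leq\eta$, and then $\sum_{k\geq J}2^{-k}\|f_k\|_\infty\leq C\eta$. Put $\bar m_j=\sup_{a\in\AA}m_j(a)$. By \eqref{eq:env},
\[
\sum_j\min\{1,2^jT\}\bar m_j\leq C\eta+CM\sum_j\min\{1,2^jT\}2^{(J-j)/2}\leq C\eta+CM(2^JT)^{1/2},
\]
where $C$ does not depend on $\eta$. For small $\eta$ and $T=c\,2^{-J}M^{-2}$, this is at most $1/(32C_*)$.

Let $a,b\in\AA$, $w(t)=S(t)a-S(t)b$ and $W=\sup_{[0,T]}\|w\|_Y$. By \eqref{eq:D} and \eqref{eq:mns}, for $t\leq T$,
\[
\|w_j(t)\|_\infty\leq\e^{-c_02^jt}\|w_j(0)\|_\infty+2C_*\min\{1,2^jT\}\bar m_jW.
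\]
Summing over all $j$ gives $W\leq2\|a-b\|_Y$. Choose $J_1$ with $2^{J_1}\leq C/T$ and $\exp(-c_02^{J_1}T)\leq1/8$. Summing over $j>J_1$ gives
\begin{equation}\label{eq:squeeze}
\|w(T)\|_Y\leq\tfrac14\|a-b\|_Y+\sum_{j\leq J_1}\|w_j(T)\|_\infty.
\end{equation}
The last sum is a seminorm whose kernel has codimension $D\leq C4^{J_1}$.

Let $F\subset\AA$ have diameter at most $\varrho$ in $Y$. Then $S(T)F$ has diameter at most $2\varrho$. Comparing volumes in $\R^D$, we can divide it into at most $C^D$ sets of diameter at most $\varrho/4$ in the seminorm. By \eqref{eq:squeeze}, each has diameter at most $\varrho/2$ in $Y$. Since $S(T)\AA=\AA$, iteration yields
\[
\dim_Y\AA\leq CD\leq CT^{-2}\leq\e^{CK}.
\]

To pass to $E$, let $W=\sup_{[0,1]}\|w\|_Y$. Iterating the Lipschitz bound gives $W\leq C(f)\|a-b\|_Y$. By \eqref{eq:D}, Lemma~\ref{lem:rec} applies to $w$ on $[0,1]$, with a larger $J$, with $M=W$, and with $b_j=C_*W\sup_{\AA}n_{j,p}$. By \eqref{eq:y}, the sequence $2^{\sigma j}\sup_\AA n_{j,p}$ belongs to $\ell^q$. Taking $\tau=1$, we obtain $\|w(1)\|_E\leq C(f,E)W$. Thus $S(1)$ is a Lipschitz map of $(\AA,\|\cdot\|_Y)$ onto $(\AA,\|\cdot\|_E)$, and $\dim_E\AA\leq\dim_Y\AA$.
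\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:weak}
In the norm of $Z$, the squeezing argument needs only $\sup_j\min\{1,2^jT\}\bar m_j$ to be small, as in Lemma~\ref{lem:stab}(a). So for every $f$ with $\Lambda^{-1}f\in X$, an invariant set that is compact in $X$ has finite dimension in $Z$.
\end{remark}

\section{Rotation across scales yields infinite dimension}\label{sec:sharp}
We now prove Theorem~\ref{thm:sharp}. A small radial force concentrated at scale $2^{-j}$ turns the velocity at its center through a small angle, and this angle depends on the speed there. If the amplitudes are not summable over $j$, states with almost equal speeds end up with very different directions. Further small forces, placed near the center, convert these differences into distances in $X$. To begin, we need a connected invariant set on which the speed varies.

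\subsection{Two steady states}
Let $\GG(\theta)=\Lambda\theta+\RP\theta\cdot\nabla\theta$. This is a quadratic map from $H^3$ to $H^2$, with $D\GG(\theta)=\Lambda+\NN(\theta,\cdot)$. Lemmas~\ref{lem:comm} and \ref{lem:damp} give
\[
c_02^j\|w_j\|_2\leq\|\Delta_jD\GG(\theta)w\|_2+C2^j\big[m_j(\theta)n_{j,2}(w)+\|w\|_Yn_{j,2}(\theta)\big].
\]
Since $m_j(\theta)\to0$, it follows that $\|w\|_{H^3}\leq C\|D\GG(\theta)w\|_{H^2}+C(\theta)\|w\|_Y$. The embedding $H^3\subset Y$ is compact, so $D\GG(\theta)$ is semi-Fredholm. Its index is $0$, by the homotopy $t\mapsto D\GG(t\theta)$.

Call $\theta$ \emph{nondegenerate} if $D\GG(\theta)$ is invertible. By the analytic Fredholm theorem, $t\theta$ is nondegenerate for all real $t$ outside a discrete set. By Theorem~\ref{thm:main}, the steady states of a smooth force are smooth and form a compact subset of $H^3$.

We will use the following global bifurcation theorem \cite[Theorem 4.3]{SW}. Let $F(A,w)$, $A\in\R$, be a smooth map between Banach spaces, with $F(A,0)=0$ and $D_wF$ everywhere Fredholm of index $0$. Suppose that $\ker D_wF(A_*,0)$ is spanned by $\phi\neq0$, and that $\de_AD_wF(A_*,0)\phi$ is not in the range of $D_wF(A_*,0)$. Then $(A_*,0)$ lies in the closure of $\{F=0,\ w\neq0\}$. Its connected component in that closure is either noncompact or contains a point $(A,0)$ with $A\neq A_*$.

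\begin{lemma}\label{lem:two}
There is a smooth force $f^\circ$ with nondegenerate steady states $\theta^\pm$ whose velocities satisfy $|\u^+(0)|>|\u^-(0)|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
We adapt the analysis of Kolmogorov flows in \cite{MS,Yud}. Let $\vartheta=\cos(4\pi x_2)$, and let $F(A,w)=\GG(A\vartheta+w)-\GG(A\vartheta)$. We restrict $F$ to functions that are even in $x$ and have period $1/2$ in $x_2$. The Fredholm argument above applies on this subspace. We have
\[
\NN(\vartheta,w)=\sin(4\pi x_2)\,\de_1(1-4\pi\Lambda^{-1})w.
\]

Fix $k\geq0$, and let $w_n$ denote the coefficient of $\cos(2\pi(kx_1+2nx_2))$ in $w$. Put $\nu_n=(k^2+4n^2)^{1/2}$ and $z_n=(1-2/\nu_n)w_n$. The equation $D_wF(A,0)w=0$ becomes
\[
2\nu_nw_n=Ak(z_{n+1}-z_{n-1}).
\]
For $k=0$ it has only the zero solution. Multiplying by $z_n$ and summing gives $\sum(\nu_n-2)w_n^2=0$. For $k\geq2$ this forces $z=0$, and then $w=0$. For $k=1$ the equation and the identity read
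\begin{equation}\label{eq:chain}
D_nz_n=A(z_{n+1}-z_{n-1}),\qquad\sum_nD_nz_n^2=0,\qquad D_n=\frac{2\nu_n^2}{\nu_n-2}.
\end{equation}
Here $D_0=-2$ and $D_n=D_{-n}>1$ for $n\neq0$. Thus $z_0=0$ implies $z=0$, and the kernel has dimension at most one.

For $A>0$, the recursion $r_n=1/(D_n/A+r_{n+1})$, $n\geq1$, defines convergent positive continued fractions. They are continuous in $A$ and satisfy $r_n\leq A/D_n$. Set
\[
z_0=1,\qquad z_{-n}=r_1\cdots r_n,\qquad z_n=(-1)^nz_{-n}\qquad(n\geq1).
\]
This sequence decays rapidly, and it solves \eqref{eq:chain} provided $Ar_1=1$. Since
\[
\frac{A^2}{D_1+A^2/D_2}\leq Ar_1\leq\frac{A^2}{D_1}
\]
and $D_2>1$, this happens at some $A=A_*$.

Summation by parts shows that pairing the $k=1$ coefficients with $(-1)^nz_n$ annihilates the range of $D_wF(A_*,0)$. On $\de_AD_wF(A_*,0)\phi=-\Lambda\phi/A_*$, this pairing is a nonzero multiple of
\[
\sum_n(-1)^nD_nz_n^2=-2\sum_{n\text{ odd}}D_nz_n^2\neq0.
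\]
So the bifurcation theorem applies. The component cannot lie in $\{A=A_*\}$, since it would then be compact and contain no other trivial solution. Its projection on the $A$ axis therefore contains an interval.

Choose a point $(A,w)$ of the component such that $\theta^+=A\vartheta$ is nondegenerate. By the implicit function theorem, $w\neq0$. The function $\theta^-=\theta^++w$ satisfies $\GG(\theta^-)=\Lambda\theta^+$. Pairing with $\Lambda^{-1}\theta^-$ gives $\langle w,\theta^-\rangle=0$, and hence $\|\theta^+\|_2>\|\theta^-\|_2$.

Now replace $\theta^-$ by a nondegenerate $t\theta^-$ with $t$ close to $1$, and put $f^\circ=\GG(t\theta^-)$. Replace $\theta^+$ by the nearby steady state of $f^\circ$ given by the inverse function theorem. The inequality $\|\u^+\|_2>\|\u^-\|_2$ persists, so $|\u^+|>|\u^-|$ at some point. We translate that point to the origin.
\end{proof}

From now on, constants may depend on $f^\circ$ and $\theta^\pm$, unless they are called absolute.

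\begin{lemma}\label{lem:persist}
If $\|f-f^\circ\|_2$ is small, then the force $f$ has steady states $\theta^\pm_f$ with $\|\theta_f^\pm-\theta^\pm\|_{H^1}\leq C\|f-f^\circ\|_2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:persist}]
Let $L=D\GG(\theta^\pm)$, and let $v$ be smooth and divergence free. The operator $L+v\cdot\nabla$ is elliptic of order one, with principal symbol $|\xi|+\ii(\u^\pm+v)\cdot\xi$, and has index $0$. In particular $L:L^2\to H^{-1}$ is invertible.

With $\delta_yw(x)=w(x+y)-w(x)$, integration by parts gives
\[
\langle v\cdot\nabla w,\Lambda w\rangle=\frac3{8\pi}\int_{\TT}\int_{\R^2}|\delta_yw|^2\,\frac{\delta_yv\cdot y}{|y|^5}\,\dd y\,\dd x.
\]
This is bounded by $C\|\nabla v\|_\infty\|w\|^2_{H^{1/2}}$. Since $H^1\subset W^{2/3,3}$, it is also bounded by $C\|v\|_{H^1}\|w\|^2_{H^1}$. We use the first bound for $\u^\pm$ and the second for $v$.

Let $h=(L+v\cdot\nabla)w$ and $s\in\{1/2,1\}$. Pairing with $\Lambda^{2s-1}w$, and using the invertibility of $L$, we get
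\begin{align*}
\|w\|_{H^s}&\leq\|h\|_{H^{s-1}}+C\|w\|_2+C\|v\|_{H^1}\|w\|_{H^s},\\
\|w\|_2&\leq C\|h\|_{H^{-1}}+C\|v\|_4\|w\|_4.
\end{align*}
If $\|v\|_{H^1}$ is small, then $\|w\|_{H^s}\leq C\|h\|_{H^{s-1}}$, and so $L+v\cdot\nabla$ is invertible.

For $h$ smooth and small in $L^2$, define $w^0=0$ and $(L+\RP w^n\cdot\nabla)w^{n+1}=h$. The case $s=1$ gives $\|w^n\|_{H^1}\leq C\|h\|_2$. The case $s=1/2$ and the embedding $L^{4/3}\subset H^{-1/2}$ give
\[
\|w^{n+1}-w^n\|_{H^{1/2}}\leq C\|h\|_2\|w^n-w^{n-1}\|_{H^{1/2}}.
\]
The limit solves $\GG(\theta^\pm+w)=f^\circ+h$. For $h=f-f^\circ$, approximate by smooth functions and take a weak limit in $H^1$.
\end{proof}

\subsection{A connected invariant set}

\begin{proposition}\label{prop:K}
If $\|f-f^\circ\|_2$ is small, then the force $f$ has an invariant set $\KK$ that is compact and connected in $X$ and contains $\theta_f^\pm$. Every $a\in\KK$ satisfies
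\begin{equation}\label{eq:envK}
\|a_j\|_\infty\leq C\sum_k2^{-|j-k|/4}2^{-k}\|f_k\|_\infty+C2^{-j}.
\end{equation}
If $f\in B^1_{1,q}$ with $q<\infty$, then $\KK$ is compact in $B^2_{1,q}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $\AA^\circ$ be the attractor of $f^\circ$. Let $O$ be the open $\mu$-neighborhood in $X$ of the union of $\AA^\circ$ and the segment $[\theta^-,\theta^+]$. Here $\mu$ is a small absolute constant. Put $\nu=\|\Lambda^{-1}(f-f^\circ)\|_X\leq C\|f-f^\circ\|_2$. We claim that there are $M,J$ such that, for all small $\nu$, the solutions starting in $O$ are global and satisfy $\HH(M,J,\eps_2)$.

By Lemma~\ref{lem:stab}(b), it suffices to prove this for smooth data and forces. Let $\theta$ and $\theta^\circ$ have the same datum in $O$ and the forces $f$ and $f^\circ$. Apply Lemma~\ref{lem:short} to $\theta^\circ$ for short times, and Theorem~\ref{thm:small} and Lemma~\ref{lem:rec} afterwards. For small $\mu$, this gives $M,J$ such that $\theta^\circ$ satisfies $\HH(M-1,J,\eps_2/2)$ on $[0,\infty)$. By Theorem~\ref{thm:main}, there is $T\geq1$ with $\dist_X(\theta^\circ(T),\AA^\circ)<\mu/2$. The numbers $M,J,T$ do not depend on the datum.

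Consider the maximal interval $[0,T']\subset[0,T]$ on which $\|\theta-\theta^\circ\|_X\leq\eps_2/12$. There $\theta$ satisfies $\HH(M,J,\eps_2)$, so Lemma~\ref{lem:stab}(a) gives $\|\theta-\theta^\circ\|_Z\leq C(M,J,T)\nu$. For $\nu\leq\mu$, Lemma~\ref{lem:rec} with $\tau=0$ gives
\[
\|\theta_j\|_\infty+\|\theta^\circ_j\|_\infty\leq C\mu,\qquad j\geq J_1,
\]
where $C$ is absolute and $J_1$ is independent of $\nu$ and of the datum. Choosing first $\mu$ and then $\nu$ small, we get $\|\theta-\theta^\circ\|_X\leq\eps_2/24$. Hence $T'=T$.

At time $T$, Lemma~\ref{lem:rec} with $\tau=1$ improves the bound $C\mu$ to $C\nu+\mu/4$, after increasing $J_1$. For small $\nu$ this gives $\|\theta(T)-\theta^\circ(T)\|_X<\mu/2$, so that $\theta(T)\in O$. Iteration proves the claim.

The segment $[\theta_f^-,\theta_f^+]$ lies in $O$. Let $\KK_s$, $s\geq1$, be the closure in $X$ of the set of values at times $t\geq s$ of the solutions starting on this segment. By Lemma~\ref{lem:stab}(b), $\KK_s$ is connected. By Lemma~\ref{lem:rec}, it is compact in $X$, and also in $B^2_{1,q}$ if $f\in B^1_{1,q}$. The decreasing intersection $\KK=\bigcap_s\KK_s$ has the same properties and contains $\theta_f^\pm$. A diagonal argument and Lemma~\ref{lem:stab}(b) show that each of its points lies on a complete trajectory in $\KK$. Finally, \eqref{eq:envK} follows from \eqref{eq:env}.
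\end{proof}

\subsection{The response to a concentrated force}
Let $G$ have Fourier coefficients $1/|\xi|$ for $\xi\in2\pi\ZZ^2\setminus\{0\}$. Then $\|G_j\|_\infty\leq C2^j$ and $\|G_j\|_1\leq C2^{-j}$. For $U\in\R^2$, set
\[
\Psi^U_j=(\Lambda+U\cdot\nabla)^{-1}G_j.
\]
This is the periodization of $\psi^U(2^jx)$, where $\psi^U$ is the Schwartz function with Fourier transform $\varphi(\xi)|\xi|^{-1}(|\xi|+\ii U\cdot\xi)^{-1}$. Below, $|x|$ is the distance from $x$ to $0$ on the torus. For $|U|\leq B$,
\begin{equation}\label{eq:decay}
|\Psi_j^U(x)|+|\RP\Psi_j^U(x)|+2^{-j}|\nabla\Psi_j^U(x)|\leq\frac{C_B}{1+2^j|x|}.
\end{equation}
Computing $\RP\psi^U(0)$ in polar coordinates, and using $\int_0^\infty\varphi(r)\,\dd r/r=\log2$, we find
\begin{equation}\label{eq:rot}
\RP\Psi^U_j(0)=\Omega(|U|)\,U^\perp+O_B(2^{-j}),\qquad\Omega(\rho)=\frac{\log2}{4\pi^2}\int_0^{2\pi}\frac{\cos^2s}{1+\rho^2\cos^2s}\,\dd s.
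\end{equation}
The function $\Omega$ is smooth and strictly decreasing on $[0,\infty)$. We also have
\begin{equation}\label{eq:sep}
\|\Psi^U_j-\Psi_j^{U'}\|_\infty\geq c_B|U-U'|\qquad\text{for }|U|,|U'|\leq B\text{ and large }j.
\end{equation}
Indeed, the operator $(\Lambda+U\cdot\nabla)(\Lambda+U'\cdot\nabla)$ maps $\Psi^U_j-\Psi_j^{U'}$ to $(U'-U)\cdot\nabla G_j$. Moreover $|(e\cdot\nabla)^2G_j(0)|\geq c2^{3j}$ for every unit vector $e$. Bernstein's inequality then gives \eqref{eq:sep}.

\begin{lemma}\label{lem:frozen}
Let $\theta$ be a solution on $\R$, let $j\geq4$ and $y\in\TT$, and let $0\leq\alpha\leq\eps$, where $\eps$ is less than an absolute constant. Suppose that
\begin{gather}
2^{-k}\|f_k\|_\infty+\sup_t\|\theta_k(t)\|_\infty\leq\eps\,2^{|k-j|/8}\qquad\text{for all }k,\label{eq:F1}\\
2^{-j}\|f_j-\alpha G_j(\cdot-y)\|_\infty\leq\eps^2.\label{eq:F2}
\end{gather}
If $U=\u_{\leq j-4}(y,0)$ satisfies $|U|\leq B$, then
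\[
\|\theta_j(\cdot,0)-\alpha\Psi^U_j(\cdot-y)\|_\infty\leq C_B\eps^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frozen}]
We may take $y=0$. Put $U(t)=\u_{\leq j-4}(0,t)$. For $k\leq j$, \eqref{eq:F1} and Lemma~\ref{lem:comm} give
\[
\|\CC_k(\theta,\theta)\|_\infty\leq C2^k\eps^22^{(j-k)/4},\qquad|\u_{\leq k-4}(x,t)|\leq|U(t)|+C\eps2^{(j-k)/8}(1+2^k|x|).
\]
Apply $\RP\tD_k$ to the equation \eqref{eq:block} for $\theta_k$, and evaluate at $x=0$. The kernel of this operator decays rapidly at scale $2^{-k}$, so
\[
|\de_t\u_k(0,t)|\leq C\eps2^k2^{(j-k)/4}(1+|U(t)|).
\]
Summing over $k$ gives $|U'(t)|\leq C\eps2^j(1+|U(t)|)$, with $C$ absolute. By Gronwall's lemma and the bound $\|\nabla\u_{\leq j-4}\|_\infty\leq C\eps2^j$,
\[
|\u_{\leq j-4}(x,t)-U|\leq C_B\eps2^j\big(|x|+|t|\,\e^{C\eps2^j|t|}\big).
\]
The function $\zeta=\theta_j-\alpha\Psi_j^U$ solves
\[
(\de_t+\u_{\leq j-4}\cdot\nabla+\Lambda)\zeta=f_j-\alpha G_j-\tfrac12\CC_j(\theta,\theta)-\alpha(\u_{\leq j-4}-U)\cdot\nabla\Psi_j^U.
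\]
By \eqref{eq:decay} and \eqref{eq:F2}, the right side is bounded by $C_B\eps^22^j(1+2^j|t|)\e^{C\eps2^j|t|}$. If $C\eps\leq c_0/2$, Lemma~\ref{lem:damp} on $(-\infty,0]$ gives the claim.
\end{proof}

\subsection{Construction of the force}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $\rho_1,\rho_2$ with $|\u^-(0)|<\rho_1<\rho_2<|\u^+(0)|$. We identify $\R^2$ with $\mathbb C$, so that $U^\perp=\ii U$. Let $N$ be a large integer. The constants below do not depend on $N$.

\emph{Step 1: the force.} The construction has one stage for each integer $d\geq N$. At stage $d$, put
\[
\tau_0=0,\qquad\tau_1=\frac{4\pi}{\Omega(\rho_1)-\Omega(\rho_2)},\qquad\tau_{i+1}=2\pi d\,\tau_i\quad(1\leq i<d).
\]
Given a sign $\varsigma_i$, any interval of length $4\pi/\tau_i$ contains an interval of length $2/(d\tau_i)$ on which $|\e^{\ii\tau_i\omega}-\varsigma_i|\leq1/d$. For $i<d$ this length equals $4\pi/\tau_{i+1}$, so the intervals can be nested. Hence for each $\varsigma\in\{\pm1\}^d$ there is $\rho_\varsigma\in[\rho_1,\rho_2]$ with
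\begin{equation}\label{eq:digits}
|\e^{\ii\tau_i\Omega(\rho_\varsigma)}-\varsigma_i|\leq1/d,\qquad0\leq i\leq d,
\end{equation}
where $\varsigma_0=1$.

Choose an integer $j_0\geq d^6(1+\tau_d)$ that is at least twice every index $l_i$ of the earlier stages. For $0\leq i\leq d$, let $j_i\geq j_0$ be the least integer with $\sum_{j_0<j\leq j_i}1/j\geq\tau_i$. Put
\[
l_i=2^{i+1}j_d,\qquad\alpha_{l_i}=d^{-3},\qquad y_{l_i}=(2^{-j_i},0).
\]
Let $\LL$ be the set of the indices $l_i$ from all stages. Each of its elements is at least twice the previous one. We also have $1/l\leq\alpha_l^2$ for $l\in\LL$, and $\sum_\LL\alpha_l\leq C/N$. Define
\[
f=f^\circ+\sum_{j\geq N}\frac{G_j}j+\sum_{l\in\LL}\alpha_l\,\tD_lG(\cdot-y_l).
\]
For each $q>1$, $\|f-f^\circ\|_{B^1_{1,q}}$ is finite and tends to $0$ as $N\to\infty$. Since $B^1_{1,2}\subset L^2$, Proposition~\ref{prop:K} gives a set $\KK$ when $N$ is large. It remains to prove that $\dim_X\KK=\infty$.

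\emph{Step 2: rotation of the velocity.} Let $\theta\in\KK$, viewed as the value at time $0$ of a complete trajectory in $\KK$. Put
\[
U_j=\u_{\leq j}(0),\qquad\beta_j=\sum_{l\in\LL}\alpha_l2^{-|j-l|/8},\qquad e_j=j^{-2}+\beta_j.
\]
Then $\sum_{j>N}e_j\leq C/N$. For $k\leq N$, \eqref{eq:envK} gives
\begin{equation}\label{eq:low}
\|\theta_k\|_\infty\leq C2^{-k/4}+CN^{-1}2^{(k-N)/4}.
\end{equation}
So there is a constant $B$ with $|U_j|\leq B-2$ for $j\leq N$.

For $j>N$, \eqref{eq:envK} gives \eqref{eq:F1} with $\eps=C(1/j+\beta_j)$. If $j$ is at distance at least $3$ from $\LL$, then \eqref{eq:F2} holds with $y=0$ and $\alpha=1/j$, and Lemma~\ref{lem:frozen} applies. Otherwise $1/j\leq C\beta_j$, and we simply use \eqref{eq:F1} and \eqref{eq:decay}. In both cases,
\begin{equation}\label{eq:approx}
\|\theta_j-j^{-1}\Psi_j^{U_{j-4}}\|_\infty\leq Ce_j,\qquad\text{provided }|U_{j-4}|\leq B.
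\end{equation}
We also have $|U_{j-1}-U_{j-4}|\leq C(1/j+\beta_j)$. As long as $|U_k|\leq B-1$ for all $k<j$, \eqref{eq:rot} therefore yields
\begin{equation}\label{eq:step}
U_j=\e^{\ii\Omega(|U_{j-1}|)/j}\,U_{j-1}+O(e_j).
\end{equation}
By induction, for large $N$ and all $j>N$,
\begin{equation}\label{eq:speed}
\big||U_j|-|U_N|\big|\leq C/N,
\end{equation}
and \eqref{eq:approx} and \eqref{eq:step} hold.

For $\theta=\theta_f^\pm$, Lemma~\ref{lem:persist} and \eqref{eq:low} show that $U_N\to\u^\pm(0)$ as $N\to\infty$. The function $|U_j|$ is continuous on the connected set $\KK$. By \eqref{eq:speed}, if $N$ is large, its range contains $[\rho_1,\rho_2]$ for every $j\geq N$. We fix such an $N$.

\emph{Step 3: prescribing directions.} Consider a stage $d$, with $d$ large. For each $\varsigma\in\{\pm1\}^d$, choose $\theta=\theta^\varsigma\in\KK$ with $|U_{j_0}|=\rho_\varsigma$.

If $j_0\leq j\leq j_d$, then every $l\in\LL$ satisfies $|j-l|\geq j/2$, so $e_j\leq Cj^{-2}$. By \eqref{eq:step}, $|U_j|=\rho_\varsigma+O(1/j_0)$ in this range. Using \eqref{eq:step} again, and then \eqref{eq:digits}, we get
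\[
U_{j_i}=\e^{\ii\tau_i\Omega(\rho_\varsigma)}U_{j_0}+O\big((1+\tau_d)/j_0\big)=\varsigma_iU_{j_0}+O(1/d).
\]
Let $P_i=\u_{\leq l_i-4}(y_{l_i})$. By \eqref{eq:F1}, $\|\nabla\u_{\leq j_i}\|_\infty\leq C2^{j_i}/j_0$. For $j>j_i$, \eqref{eq:approx} and \eqref{eq:decay} give
\[
|\u_j(y_{l_i})|\leq C2^{j_i-j}/j+Ce_j.
\]
Since $\sum_{j\geq j_0}e_j\leq C/d$, it follows that
\begin{equation}\label{eq:P}
P_i=U_{j_i}+O(1/d)=\varsigma_iU_{j_0}+O(1/d),\qquad0\leq i\leq d.
\end{equation}
In particular $|P_i|\leq B$.

At the index $j=l_i$, conditions \eqref{eq:F1} and \eqref{eq:F2} hold with $y=y_{l_i}$, $\alpha=d^{-3}$ and $\eps=Cd^{-3}$. This is because $1/l_i\leq d^{-6}$, and the other elements of $\LL$ are at distance at least $l_i/2$ from $l_i$. Lemma~\ref{lem:frozen} gives
\begin{equation}\label{eq:read}
\|\theta_{l_i}-d^{-3}\Psi_{l_i}^{P_i}(\cdot-y_{l_i})\|_\infty\leq Cd^{-6}.
\end{equation}

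\emph{Step 4: separation.} Let $\varsigma$ and $\varsigma'$ differ in the $i$-th entry, and use primes for the quantities attached to $\theta^{\varsigma'}$. By \eqref{eq:P}, for large $d$,
\[
|P_0-P_0'|+|P_i-P_i'|\geq|U_{j_0}-U_{j_0}'|+|U_{j_0}+U_{j_0}'|-C/d\geq\rho_1.
\]
Apply \eqref{eq:read} and \eqref{eq:sep} at $l_0$ or at $l_i$, according to which of the two terms on the left is larger. We obtain
\[
\|\theta^\varsigma-\theta^{\varsigma'}\|_X\geq cd^{-3}-Cd^{-6}.
\]
Thus for every large $d$, the set $\KK$ contains $2^d$ points at mutual distance at least $cd^{-3}/2$ in $X$. Hence $\dim_X\KK=\infty$.
\end{proof}

\end{document}
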